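\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\x}{\times}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sasakian manifolds in a stable range]{Sasakian Smale-Barden manifolds in a stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a simply connected compact contact $5$-manifold whose second homology has torsion
$\ZZ_{m_1}^{2g_1}\oplus\cdots\oplus\ZZ_{m_s}^{2g_s}$ admits a Sasakian structure as soon as $b_2$ exceeds a number that depends only on $s$. The orders $m_j$ and the ranks $2g_j$ are arbitrary. This answers a question of Boyer and Galicki in a stable range, and extends a theorem known for pairwise coprime $m_j$. In the opposite direction, we show that no constant multiple of the known necessary bound on $b_2$ is sufficient.
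\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

One would like to read from the topology of a manifold whether it carries a given geometric structure. For K\"ahler structures this is out of reach, already for simply connected $4$-manifolds. For their odd-dimensional counterpart, Sasakian structures, the problem can be posed in a very concrete way in dimension $5$. A compact simply connected $5$-manifold $M$, called a \emph{Smale-Barden manifold}, is determined \cite{B,S} by
 \begin{equation}\label{eqn:H2}
 H_2(M,\ZZ)=\ZZ^k\oplus\big(\mathop{\oplus}_{p,i}\ZZ_{p^i}^{c(p^i)}\big), \qquad k=b_2(M),
 \end{equation}
and by the Barden invariant $i(M)$. It admits a contact structure exactly when $i(M)\in\{0,\infty\}$, see \cite{G}. In that case all the ranks $c(p^i)$ are even, and $i(M)$ only records whether $M$ is spin ($i=0$) or not ($i=\infty$).

Put $t(p)=\#\{i\,|\,c(p^i)>0\}$ and $\bt(M)=\max_p t(p)$. By the work of Geiges and Koll\'ar \cite{G,K}, a K-contact manifold, and in particular a Sasakian one, satisfies the \emph{G-K condition}:
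 \begin{itemize}
 \item $i(M)\in\{0,\infty\}$ and $k\geq \bt(M)-1$,
 \item if $i(M)=\infty$, then $k\geq t(2)$.
 \end{itemize}
So $b_2$ has to be large compared with the number of different summands, whereas their ranks play no role. Boyer and Galicki ask in \cite[Question 10.2.1]{BG} whether this suffices for the existence of a Sasakian structure.

The answer is positive when $\bt(M)\leq 1$ and $k\geq1$, by a theorem of Mu\~noz and Tralle \cite{MT}. For small $k$ the ranks do matter. Koll\'ar \cite{K} found arithmetic restrictions on them for $k=0$. Mu\~noz \cite{Mu2} found others for $k=2$, and obtained in this way a K-contact Smale-Barden manifold which is not Sasakian (see also \cite{MR}).

Little is known about existence when $\bt(M)\geq2$. The manifolds constructed in \cite{MRT,CMRV,Mu} are K-contact and have specific ranks. Ca\~nas, Mu\~noz, Sch\"utt and Tralle \cite{CMST} obtain Sasakian manifolds with $\bt(M)=k+1$ and all ranks equal to $(d-1)(d-2)$. Any torsion can be realized with fibers of an elliptic fibration, but then $k$ grows with the ranks. The reason for the difficulty is the following. The summands belonging to one prime come from disjoint complex curves in a surface with $b_2=k+1$, and the ranks prescribe their genera. All these curves but one must be negative, hence rigid, and curves of large genus usually meet in far too many points to be separated by a few blow-ups.

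We prove that all restrictions on the ranks disappear in a stable range. For $i(M)\in\{0,\infty\}$, let $\bs(M)$ be the least $s$ such that the torsion of $H_2(M,\ZZ)$ can be written as
 \begin{equation}\label{eqn:tors}
 \big(\mathop{\oplus}_{j=1}^s \ZZ_{m_j}^{2g_j}\big)\oplus\big(\mathop{\oplus}_i \ZZ_{n_i}^{2h_i}\big),
 \end{equation}
where the $m_j$ are arbitrary, and the $n_i$ are coprime to each other and to all $m_j$. Thus $\bs(M)=0$ if and only if $\bt(M)\leq1$, and $\bs(M)$ is at most the sum of those $t(p)$ which are $\geq 2$.

\begin{theorem}\label{thm:main}
There is a function $f$ such that every Smale-Barden manifold with $i(M)\in\{0,\infty\}$ and $b_2(M)\geq f(\bs(M))$ admits a Sasakian structure.
\end{theorem}

If the torsion involves at most $r$ primes, then $\bs(M)\leq r\,\bt(M)$. So the question of Boyer and Galicki has a positive answer for all but finitely many values of $b_2$, once $r$ and $\bt$ are fixed.

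\begin{corollary}\label{cor:main}
Given $r$ and $t$, there is $k_0$ with the following property. Let $M$ be a Smale-Barden manifold with $b_2(M)\geq k_0$ and $\bt(M)\leq t$, whose torsion involves at most $r$ primes. Then these conditions are equivalent: $M$ admits a Sasakian structure; $M$ admits a K-contact structure; $M$ satisfies the G-K condition; $M$ admits a contact structure.
\end{corollary}

Theorem \ref{thm:main} rests on the following statement about curves. Here and below, genus means geometric genus, and a curve in $\PP^1\x\PP^1$ is \emph{vertical} if it is a fiber of the first projection.

\begin{theorem}\label{thm:curves}
For every $s$ there is $d(s)$ such that, for all integers $g_1,\ldots,g_s\geq0$, there is a reduced curve $C\subset\PP^1\x\PP^1$ without vertical components, which satisfies:
 \begin{enumerate}
 \item $C$ has degree $d$ over the first factor, with $2\leq d\leq d(s)$, and its singular points lie on at most $2d$ vertical lines;
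 \item there are $s$ disjoint sets of components of $C$ whose genera add up to $g_1,\ldots,g_s$, respectively.
 \end{enumerate}
\end{theorem}

The point of (2) is that a summand of $H_2(M,\ZZ)$ may be distributed among several curves. By Dirichlet's theorem, the $g_j$ are close to bounded multiples of one number $m$. The multiples of $m$ are realized by members of a pencil, and the remainders, by induction, inside one special member. This decomposition is in the spirit of that of Frank and Tardos \cite{FT}. The number of blow-ups needed to resolve $C$ is unbounded, but nearly all the exceptional curves can be contracted to cyclic singularities, a device also used in \cite{CMST}.

Our second result says that the stable range cannot be obtained by multiplying the G-K bound by a constant.

\begin{theorem}\label{thm:nonlinear}
For every $C>0$ there is a Smale-Barden manifold which satisfies the G-K condition, has $b_2(M)\geq C\,\bt(M)$, and admits no Sasakian structure.
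\end{theorem}

Two questions are left open. We do not know whether $f$ can be taken to depend on $\bt(M)$ alone, for any number of primes. Also, our $f$ is effective but large, with $\log\log f(s)=O(s\log s)$, and we do not know the optimal growth.

Section \ref{sec:seifert} collects what we need on Seifert bundles. Theorem \ref{thm:curves} is proved in Section \ref{sec:curves}. We construct the base orbifold in Section \ref{sec:orbifold} and the $5$-manifold in Section \ref{sec:sasaki}. Sections \ref{sec:disjoint} and \ref{sec:nonlinear} are independent of these, and contain the proof of Theorem \ref{thm:nonlinear}.

\section{Seifert bundles}\label{sec:seifert}

A compact manifold with a Sasakian structure has a quasi-regular one \cite{R}. Hence a Sasakian Smale-Barden manifold is a Seifert bundle $\pi:M\to X$ over a simply connected projective surface with cyclic quotient singularities \cite[Theorem 7.1.3]{BG}. Let $D_i\subset X$ be the isotropy curves and $m_i$ their multiplicities. Locally, $(X,\bigcup D_i)$ is the quotient of $\CC^2$, together with some of its coordinate axes, by a diagonal cyclic group acting freely away from the origin. Isotropy curves which meet have coprime multiplicities.

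\begin{theorem}[{\cite{K}, \cite[Theorem 36]{Mu}}]\label{thm:homology}
Let $M\to X$ be such a Seifert bundle with $H_1(M,\ZZ)=0$. Then
 $$
 H_2(M,\ZZ)=\ZZ^{b_2(X)-1}\oplus\big(\mathop{\oplus}_i\ZZ_{m_i}^{2g(D_i)}\big).
 $$
For each prime $p$, at most $b_2(X)$ of the $m_i$ are divisible by $p$.
\end{theorem}

Conversely, let $X$ be a projective surface with a finite set $P$ of cyclic quotient singularities. Let $D_i\subset X-P$ be smooth projective curves with normal crossings, and let $m_i\geq2$ be coprime for curves which meet. Take a Weil divisor $B$ which generates the local class group at every point of $P$. Then
 \begin{equation}\label{eqn:L}
 L=B+\sum \frac1{m_i}D_i
 \end{equation}
is an orbifold line bundle on $(X,\sum(1-\frac1{m_i})D_i)$, and the local groups act faithfully on its fibers. So its circle bundle $\pi:M\to X$ is a smooth manifold, and a Seifert bundle with isotropy curves $D_i$. If $L$ is ample, then $M$ is Sasakian \cite[Theorem 7.5.2]{BG}. By \cite[Theorem 4.3.18]{BG} there is an exact sequence
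 \begin{equation}\label{eqn:pi1}
 \pi_1(S^1)\to\pi_1(M)\to\pi_1^{\orb}(X)\to1 ,
 \end{equation}
where $\pi_1^{\orb}(X)$ is the quotient of $\pi_1(X-P-\bigcup D_i)$ by the $m_i$-th powers of the meridians of the $D_i$.

The contact distribution is the pull-back of the orbifold tangent bundle, and $\pi^*L$ is trivial. Adding $L$ to the orbifold canonical class $K_X+\sum(1-\frac1{m_i})D_i$, we get
 \begin{equation}\label{eqn:w2}
 w_2(M)=\pi^*\big(K_X+\sum D_i+B\big) \pmod 2 .
 \end{equation}

\section{Curves of prescribed genera}\label{sec:curves}

\subsection{Admissible polynomials}
Let $x,y$ be affine coordinates on $\PP^1\x\PP^1$. For a polynomial $w\in\CC(x)[y]$ of positive degree in $y$, let $\theta(w)$ be the sum of $2g-2$ over the components of a general level curve $\{w=\lambda\}$. If $F$ is a non-constant polynomial in one variable, then
 \begin{equation}\label{eqn:comp}
 \theta(F(w))=\deg F\cdot\theta(w).
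 \end{equation}

\begin{definition}\label{def:adm}
A polynomial $w\in\CC(x)[y]$ of even degree $d>0$ is \emph{admissible} if there is a set $S\subset\PP^1$ of at most $2d$ points such that, over $\PP^1-S$, the coefficients of $w$ are regular, the leading one has no zeros, and the scheme $\{w=0\}\subset(\PP^1-S)\x\CC$ is smooth. The components of this curve are called the components of $w$.
\end{definition}

The closure of $\{w=0\}$ then satisfies (1) of Theorem \ref{thm:curves}, apart from the upper bound on $d$. Our starting point is
 \begin{equation}\label{eqn:base}
 w_n=\prod_{i=1}^n(y^2-x^3-i),\qquad n\geq 1 .
 \end{equation}
It is admissible of degree $2n$, it has $n$ components of genus $1$, and $\theta(w_n)=0$.

\subsection{Adding a pencil}

\begin{proposition}\label{prop:pencil}
Let $w$ be admissible of degree $d$. Let $N\geq1$ and $m$ be integers with $2m-2\geq\theta(w)+3d^2$. Then there is an admissible $w'$ of degree $(N+1)d$, whose components are those of $w$ and $N$ curves of genus $m$. Moreover $\theta(w')=(N+1)(2m-2)$.
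\end{proposition}

\begin{proof}
We look for $u\in\CC(x)$ such that the general level curve of $uw$ is irreducible of genus $m$.

Put $z=w(x,y)$, and let $\varpi:Z\to\PP^1\x\PP^1$ be the normalization, in the field $\CC(x,y)$, of the quadric with coordinates $x,z$. This is a finite map of degree $d$. Let $R$ be its branch divisor, where the coefficient of a curve is $d$ minus the number of preimages of its general point. Over a smooth point of the support of $R$, the map $\varpi$ is a disjoint union of maps $(\xi,\eta)\mapsto(\xi,\eta^e)$. Hence, for the general lines $H=\{z=\text{const}\}$ and $V=\{x=\text{const}\}$, the Riemann-Hurwitz formula gives
 $$
 R\cdot H=\theta(w)+2d,\qquad R\cdot V=2d-2 .
 $$
The line $z=\infty$ has coefficient $d-1$ in $R$, and at its general point $\varpi$ is given by $1/z=\eta^d$. The line $z=0$ is not a component of $R$, because $w$ has no multiple factors.

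Let $u$ have a single pole, of order $a$, and zeros of orders $b_1,\ldots,b_n$, with $\sum b_i=a$, all placed at general points of $\PP^1$. The level curve $uw=\lambda$ is birational to the preimage of the graph $\Gamma_\lambda=\{z=\lambda/u(x)\}$, whose class is $H+aV$. These graphs form a pencil, with one base point over the pole and one over each zero of $u$.

The base point over the pole is a general point of $z=0$, so it is not on $R$. The base point over a zero of order $b$ is a general point of $z=\infty$, where $\Gamma_\lambda$ has contact of order $b$ with this line. There the preimage of $\Gamma_\lambda$ has $\gcd(b,d)$ branches. Away from the base points, a general $\Gamma_\lambda$ meets the support of $R$ transversally at smooth points. Therefore
 \begin{align*}
 \theta(uw)&=-2d+R\cdot(H+aV)-\sum_i b_i(d-1)+\sum_i\big(d-\gcd(b_i,d)\big)\\
 &=\theta(w)+a(d-1)+\sum_i\big(d-\gcd(b_i,d)\big).
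 \end{align*}

Take $\alpha$ simple zeros, $\beta$ double zeros, and one zero of order $cd$ (omitted if $c=0$). As $d$ is even, the formula becomes
 $$
 \tfrac12\big(\theta(uw)-\theta(w)\big)=\big(\alpha+c\tfrac d2\big)(d-1)+\beta\big(\tfrac{3d}2-2\big).
 $$
We want this to be the integer $\Delta=m-1-\frac12\theta(w)\geq\frac32d^2$. The numbers $d-1$ and $\frac{3d}2-2$ are coprime, since $3(d-1)-2(\frac{3d}{2}-2)=1$. So we can choose $0\leq\beta\leq d-2$ such that $\Delta-\beta(\frac{3d}2-2)$ is divisible by $d-1$. The quotient is positive, and we write it as $\alpha+c\frac d2$ with $1\leq\alpha\leq\frac d2$ and $c\geq0$. Then $\theta(uw)=2m-2$. The general level curve is totally ramified over a simple zero of $u$, so it is irreducible, of genus $m$.

Let $S'$ consist of $S$, the zeros of $u$ and its pole. It has at most $2d+\frac32d\leq 2(N+1)d$ points. Take general $\lambda_1,\ldots,\lambda_N\in\CC$ and put
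 $$
 w'=uw\prod_{i=1}^N(uw-\lambda_i).
 $$
Over $\PP^1-S'$ the curves $uw=0$ and $uw=\lambda_i$ are smooth and pairwise disjoint. So $w'$ is admissible, and $\theta(w')$ is given by (\ref{eqn:comp}).
\end{proof}

\subsection{An approximation lemma}
We need a form of Dirichlet's theorem in which all errors have the same sign and one of them vanishes.

\begin{lemma}\label{lem:dirichlet}
Let $s\geq1$ and $q=(16s)^{(s+2)^s}$. Given $g_1,\ldots,g_s\geq0$, not all zero, there are a real number $\mu>0$ and integers $0\leq v_j\leq q$ such that
 $$
 0\leq g_j-v_j\mu\leq\frac{\mu}{8s}\quad\text{for all } j,
 $$
and $g_{j_0}=v_{j_0}\mu>0$ for some $j_0$.
\end{lemma}

\begin{proof}
Put $Q=16s$, $N_0=Q$ and $N_{i+1}=Q^2N_i^s$, so that $N_s\leq q$. Let $g=\max g_j$ and $\alpha_j=g_j/g$. At most $s-1$ of the $\alpha_j$ are less than $1$. Hence one of the intervals $[Q/N_{i+1},Q/N_i)$, $0\leq i<s$, contains none of them. Fix such an $i$, write $N=N_i$, and call $j$ large if $\alpha_j\geq Q/N$.

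By Dirichlet's theorem there are integers $1\leq n\leq N^s$ and $v_j$ with $|n\alpha_j-v_j|\leq1/N$ for all large $j$. For these indices $|v_j/\alpha_j-n|\leq1/Q$, and in particular $v_j\geq1$. Let $\lambda\leq2N^s$ be the greatest of the numbers $v_j/\alpha_j$, and put $\mu=g/\lambda$. For $j$ large we have $v_j\leq\lambda\leq q$ and
 $$
 g_j/\mu-v_j=\alpha_j(\lambda-v_j/\alpha_j)\in[0,2/Q].
 $$
This vanishes for the index which defines $\lambda$. For the other $j$ put $v_j=0$. Then $g_j/\mu=\lambda\alpha_j\leq2N^sQ/N_{i+1}=2/Q$.
\end{proof}

\subsection{The induction}
Theorem \ref{thm:curves} is the case $e=0$ of the next result, with $d(s)=d(s,0)$.

\begin{proposition}\label{prop:induction}
For $s,e\geq0$ there is $d(s,e)$ with the following property. For all integers $g_1,\ldots,g_s\geq0$ there is an admissible $w$ of degree at most $d(s,e)$ such that:
 \begin{enumerate}
 \item there are $s$ disjoint sets of components of $w$ whose genera add up to $g_1,\ldots,g_s$;
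 \item $w$ has at least $e$ further components of genus $1$;
 \item $\theta(w)\leq4\sum g_j$.
 \end{enumerate}
\end{proposition}

\begin{proof}
The polynomial $w_n$ of (\ref{eqn:base}) with $n=e+1+\sum g_j$ always satisfies (1)--(3). This settles the case where $\sum g_j$ is bounded in terms of $s$ and $e$, and in particular the case $s=0$.

Let $s\geq1$ and $\sum g_j>0$. Take $q,\mu,v_j,j_0$ from Lemma \ref{lem:dirichlet}, and put
 $$
 m=\lfloor\mu\rfloor,\qquad d=d(s-1,e+q),\qquad T=4d^2+8sq .
 $$
If $m<T$, then $\sum g_j\leq s(q+1)T$ and we use $w_n$.

Suppose that $m\geq T$. The integers $r_j=g_j-v_jm\geq 0$ satisfy
 $$
 r_{j_0}<q,\qquad \sum r_j\leq\frac{m+1}8+sq\leq\frac m4 .
 $$
Apply the induction hypothesis to the numbers $r_j$, $j\neq j_0$, asking for $e+q$ further components of genus $1$, and assign $r_{j_0}$ of these to the index $j_0$. We get an admissible $w$ of degree at most $d$ which satisfies (1) and (2) for $r_1,\ldots,r_s$, and has $\theta(w)\leq m$.

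As $m\geq4d^2$, we have $2m-2\geq\theta(w)+3d^2$. So Proposition \ref{prop:pencil} applies, with $N=\sum v_j\geq1$. Add $v_j$ of the new components to the $j$-th set. The resulting $w'$ satisfies (1) and (2), its degree is at most $(sq+1)d$, and
 $$
 \theta(w')=(N+1)(2m-2)\leq4Nm\leq4\sum g_j . \qedhere
 $$
\end{proof}

In the recursion for $d(s,0)$, the parameter $e$ never exceeds $sq$, where $q=q(s)$. Each of the $s$ steps at most squares the bound and multiplies it by $O(s^2q^2)$. Hence $\log\log d(s)=O(s\log s)$.

\section{A cyclic K\"ahler orbifold with disjoint complex curves}\label{sec:orbifold}

\subsection{Resolving the curve}
A \emph{chain} is a union of smooth rational curves of self-intersection $\leq-2$, with normal crossings, whose dual graph is a segment. It can be contracted to a cyclic quotient singularity, whose order is the absolute value of the determinant of its intersection matrix \cite[III.5]{BHPV}. The contraction of chains in a projective surface is projective \cite{Ar}.

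Let $C$ be as in Theorem \ref{thm:curves}. We blow up singular points of $C$ and of its successive strict transforms until we reach a surface $Y$ in which the strict transform, still denoted by $C$, is smooth. Its components are then disjoint.

\begin{lemma}\label{lem:chains}
All but at most $3d^3$ of the exceptional curves of $Y\to\PP^1\x\PP^1$ form a union of at most $12d^3$ chains, disjoint from each other and from $C$.
\end{lemma}

\begin{proof}
Fix a vertical line containing singular points, and let $F$ be its total transform. The centers of the blow-ups over it form a tree, ordered by the relation of being infinitely near, whose root stands for the line itself. Call a center a \emph{corner} if, when it is blown up, it lies on two components of the fiber.

Since $C\cdot F=d$, at most $d$ components of $F$ meet $C$, and they have multiplicity at most $d$ in $F$. The exceptional curve of a maximal center meets $C$, so there are at most $d$ maximal centers. The multiplicity of an exceptional curve is the sum of the multiplicities of the components through its center. So it never decreases along a branch of the tree, and it increases at each corner. Hence there are at most $d(d-1)$ corners. Also, fewer than $d$ vertices of the tree have two or more immediate successors.

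Mark the strict transform of the line, the components that meet $C$, and the exceptional curves of the corners and of the centers with two or more immediate successors. The number $\nu$ of marked components is at most $d^2+d$.

When it is created, an exceptional curve has two neighbours in the fiber if its center is a corner, and one otherwise. It gains a neighbour only when a point of it which is not a corner is blown up, and such a point is an immediate successor of its center. So an unmarked component has at most two neighbours. Its center is not maximal, so its self-intersection is $\leq-2$. Thus the unmarked components form disjoint chains, which miss $C$.

Each chain is adjacent to a marked component. The numbers of neighbours of the marked components add up to at most $3\nu+d$, so there are at most $4(d^2+d)$ chains in $F$. Finally we sum over at most $2d$ lines, and use $2d(d^2+d)\leq3d^3$.
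\end{proof}

\subsection{The orbifold}
Fix a group of the form (\ref{eqn:tors}), and take $C$ and $Y$ for the numbers $g_1,\ldots,g_s$. The components of $C$ in the $j$-th set are given multiplicity $m_j$, and the remaining ones are discarded.

For each summand $\ZZ_{n_i}^{2h_i}$ take a general curve $A_i\subset\PP^1\x\PP^1$ of degree $2$ over the first factor and $h_i+1$ over the second, and give it multiplicity $n_i$. It is smooth of genus $h_i$, and it misses the centers of the blow-ups. We have $A_i^2=4(h_i+1)$, and the curves $A_i$ and $C$ have normal crossings in $Y$. The curves which have received a multiplicity are our isotropy curves. Those which meet have coprime multiplicities.

We blow up $Y$ at some more points, each one general on the indicated curve:
 \begin{enumerate}
 \item one point on each isotropy curve contained in $C$;
 \item one point on the curve $A_i$ with $n_i$ even, if there is one;
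 \item one or two points on an end curve of each chain, in such a way that the determinant of the chain becomes odd.
 \end{enumerate}
To see that (3) is possible, let $-b$ be the self-intersection of the end curve. The order of the singularity is $b\delta_1-\delta_2$, where $\delta_1,\delta_2$ are coprime and do not depend on $b$. So it is odd for at least one of any two consecutive values of $b$.

We keep the name $Y$ for the new surface. Let $X_0$ be obtained from it by contracting the chains, and let $P$ be its singular set. No isotropy curve meets $P$, and
 \begin{equation}\label{eqn:b2}
 b_2(X_0)\leq2+3d^3+d+1+24d^3\leq28\,d(s)^3 .
 \end{equation}

\subsection{The orbifold fundamental group}

\begin{proposition}\label{prop:pi1}
We have $\pi_1^{\orb}(X_0)=1$.
\end{proposition}

\begin{proof}
Let $E\subset Y$ be the union of the chains and of the isotropy curves contained in $C$, and let $A=\bigcup A_i$. The exceptional spheres of (1) and (3) meet $E\cup A$ in a single transverse point. So the meridians of the corresponding curves are trivial in $\pi_1(Y-E-A)$. The meridian of an end curve generates the fundamental group of the link of its chain. Hence all the components of $E$ have trivial meridians. As $Y$ is simply connected, $\pi_1(Y-E)=1$.

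The curve $A$ is nodal, its components are smooth of positive self-intersection, and it meets $E$ transversally. By Nori's theorem \cite[Proposition 3.27]{N}, the kernel of $\pi_1(Y-E-A)\to\pi_1(Y-E)$ is abelian. So $\pi_1^{\orb}(X_0)$ is an abelian group, generated by the meridians $a_i$ of the $A_i$, with $n_ia_i=0$. A general vertical line gives the relation $\sum2a_i=0$. The $n_i$ are pairwise coprime, hence $2a_i=0$ for all $i$. Thus $a_i=0$ if $n_i$ is odd. If $n_i$ is even, then $a_i$ is killed by the exceptional sphere of (2).
\end{proof}

\section{A $5$-dimensional Sasakian manifold}\label{sec:sasaki}

We prove Theorem \ref{thm:main} with $f(s)=30\,d(s)^3$. Let $k\geq f(s)$. Blow up $X_0$ at $l=k+1-b_2(X_0)$ general points, and call $X$ the result and $E_1,\ldots,E_l$ the exceptional curves. Then $b_2(X)=k+1$, and $l\geq2$ by (\ref{eqn:b2}). We still have $\pi_1^{\orb}(X)=1$. Let $D$ be the sum of all the isotropy curves.

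\subsection{The Seifert bundle}
For $x\in P$, let $E_x\subset X_0$ be the image of one of the exceptional curves of (3) attached to the chain of $x$. It generates the local class group at $x$, and passes through no other singular point. That group is cyclic of odd order. So there are integers $n_x$ such that
 $$
 B_0=K_{X_0}+D+2\sum_{x\in P}n_xE_x
 $$
generates the local class group at every point of $P$. Take an ample Cartier divisor $H$ on $X_0$ and $\epsilon\in\{0,1\}$, and define on $X$
 $$
 B=B_0+2nH-(E_1+\cdots+E_l)-\epsilon E_2 .
 $$
For $n$ large, the class $L$ of (\ref{eqn:L}) is ample. Its circle bundle $\pi:M\to X$ is therefore a Sasakian manifold.

As $L\cdot E_1=1$, we have $\pi^{-1}(E_1)\cong S^3$, so the fiber of $\pi$ is null-homotopic. By (\ref{eqn:pi1}), $M$ is simply connected. By Theorem \ref{thm:homology}, $H_2(M,\ZZ)$ is the sum of $\ZZ^k$ and the group (\ref{eqn:tors}), because the genera of the curves of multiplicity $m_j$ add up to $g_j$.

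\subsection{The second Stiefel-Whitney class}
Since $K_X=K_{X_0}+\sum E_i$, the divisor $K_X+D+B+\epsilon E_2$ is divisible by $2$. So (\ref{eqn:w2}) gives $w_2(M)=\epsilon\,\pi^*[E_2]$. For $\epsilon=0$, the manifold $M$ is spin. For $\epsilon=1$ we have $L\cdot E_2=2$, hence $\pi^{-1}(E_2)\cong\mathbb{R}P^3$. The class $\pi^*[E_2]$ restricts to the generator of $H^2(\mathbb{R}P^3,\ZZ_2)$, so $M$ is not spin.

In both cases $M$ is contact, so $i(M)=0$ and $i(M)=\infty$, respectively. The classification of Smale and Barden now gives Theorem \ref{thm:main}. Corollary \ref{cor:main} follows, with $k_0=\max_{s\leq rt}f(s)$. \hfill $\Box$

\section{Disjoint curves on a simply connected surface}\label{sec:disjoint}

We turn to Theorem \ref{thm:nonlinear}. In this section $Y$ is a smooth simply connected projective surface, with canonical class $K$, Picard number $\rho$ and $\chi=1+p_g$. Noether's formula gives $e(Y)=12\chi-K^2$ and $\rho\leq10\chi-K^2$.

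\subsection{Two counting lemmas}
The first lemma combines the Hodge index theorem with a trace argument of the type used in \cite{Al}. For other bounds on the number of negative curves, see \cite{CS}.

\begin{lemma}\label{lem:negative}
Let $\Gamma_1,\ldots,\Gamma_n\subset Y$ be distinct irreducible curves with $\Gamma_i^2<0$. Suppose that $(\sum x_i\Gamma_i)^2\leq\lambda\sum x_i^2$ for all real $x_i$, where $\lambda\geq0$. Then
 $$
 n\leq2\rho+\sqrt\rho\,(\lambda+2)^{3/2}.
 $$
\end{lemma}

\begin{proof}
The intersection matrix of the classes $\Gamma_i/\sqrt{-\Gamma_i^2}$ is $U=A-I$, where $A$ has non-negative entries and zero diagonal. It has rank at most $\rho$ and at most one positive eigenvalue, which is $\leq\lambda$. Hence
 $$
 (\lambda+2)^3\geq\operatorname{tr}U(U+2I)^2=\operatorname{tr}(A^3+A^2-A-I)\geq\operatorname{tr}A^2-n .
 $$
So $\operatorname{tr}U^2=n+\operatorname{tr}A^2\leq2n+(\lambda+2)^3$. The result follows from $n^2=(\operatorname{tr}U)^2\leq\rho\operatorname{tr}U^2$.
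\end{proof}

The second lemma is standard; compare \cite{T}.

\begin{lemma}\label{lem:fibration}
Let $\Gamma_1,\Gamma_2,\Gamma_3\subset Y$ be disjoint irreducible curves of positive genus with $\Gamma_i^2\geq0$. Then there is a fibration $Y\to\PP^1$ whose fibers contain every curve disjoint from $\Gamma_1$. Its genus $\gamma$ is the arithmetic genus of one of the $\Gamma_i$. The fibers contain at most $22\chi+20\gamma$ irreducible curves of positive genus different from $\gamma$.
\end{lemma}

\begin{proof}
By the Hodge index theorem, the $\Gamma_i$ have square zero and proportional classes. As $b_1(Y)=0$, they have linearly equivalent multiples, so each of them supports a fiber of a fibration over $\PP^1$. A curve disjoint from $\Gamma_1$ lies in a fiber. Since $\pi_1(Y)=1$, there are at most two multiple fibers, so some $\Gamma_i$ is a reduced fiber.

For the last claim we may assume that the fibration is relatively minimal. The relative canonical class is then nef, so $K^2\geq-8(\gamma-1)$. A fiber containing a curve of genus different from $\gamma$ has greater Euler characteristic than a smooth fiber \cite[III.11]{BHPV}. So there are at most $e(Y)+4\gamma-4$ such fibers. The number of their components exceeds the number of fibers by at most $\rho-2$. Finally, $\rho+e(Y)+4\gamma\leq22\chi-2K^2+4\gamma\leq22\chi+20\gamma$.
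\end{proof}

\subsection{Adjoint divisors}
Let $D=C_1+\cdots+C_n$, $n\geq2$, be a sum of disjoint smooth curves of positive genus on $Y$, and let $V\geq\vol(K+D)$. Put $\sigma=(K+D)\cdot D=\sum(2g(C_j)-2)\geq0$. Since $b_1(Y)=0$, each $K+C_j$ is effective. Averaging, $K+D/\mu$ is $\QQ$-effective for $1\leq\mu\leq n$.

\begin{lemma}\label{lem:nef}
Let $Y\to Y'$ be a birational morphism to a smooth surface, $D'$ the image of $D$, and $1\leq\mu\leq n$. If every $(-1)$-curve $E\subset Y'$ has $E\cdot D'\geq\mu$, then $K'+D'/\mu$ is nef.
\end{lemma}

\begin{proof}
An irreducible curve $\Gamma$ with $(K'+D'/\mu)\cdot\Gamma<0$ has $\Gamma^2<0$. It is not a component of $D'$, because these satisfy $K'\cdot\Gamma\geq-\Gamma^2$ and $D'\cdot\Gamma\geq\Gamma^2$. So $K'\cdot\Gamma<0$, and $\Gamma$ is a $(-1)$-curve with $\Gamma\cdot D'<\mu$.
\end{proof}

Contracting a $(-1)$-curve with $E\cdot D\leq1$ keeps $D$ smooth and does not change $\vol(K+D)$. We say that $(Y,D)$ is \emph{minimal} if there are no such curves. In that case $K+D$ and $K+D/2$ are nef, and
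 \begin{equation}\label{eqn:KD}
 K\cdot D+3\sigma=4(K+D)^2-4(K+D/2)^2\leq4V .
 \end{equation}

\begin{proposition}\label{prop:genus}
Suppose that $g(C_j)\leq G$ for all $j$, and that $\ell=V^{1/7}\geq\max(10,G)$. Then all but at most $22\chi+28\ell^6$ of the $C_j$ have the same genus.
\end{proposition}

\begin{proof}
We may assume that $(Y,D)$ is minimal and that $n>22\chi+28\ell^6$. Contract $(-1)$-curves which meet the image of $D$ with intersection number less than $\ell$, as long as there are any, and call $Y'$ the result. Continue with the threshold $2\ell$ to get $Y''$. For a contracted curve $E$, let $m_{E,j}$ be the multiplicity of the image of $C_j$ at the corresponding point, and $m_E=\sum_jm_{E,j}$. The contraction lowers $K\cdot D$ by $m_E$ and raises $D^2$ by $m_E^2$.

By Lemma \ref{lem:nef}, $(K'+D'/\ell)^2\geq0$. As $m_E<\ell$ in the first stage and $D^2=\sigma-K\cdot D$, we get from (\ref{eqn:KD})
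 $$
 -K'^2\leq\frac2\ell K\cdot D+\frac1{\ell^2}D^2\leq\Big(\frac2\ell-\frac1{\ell^2}\Big)(K\cdot D+3\sigma)\leq8\ell^6 .
 $$
Hence $\rho'=\rho(Y')\leq10\chi+8\ell^6$. Similarly, $(K''+D''/2\ell)\cdot D''\geq0$ gives
 $$
 \sum_E m_E\Big(1-\frac{m_E}{2\ell}\Big)\leq K\cdot D+\frac1{2\ell}D^2\leq4V ,
 $$
where the sum is over both stages and has non-negative terms. From now on $E$ runs only over the curves contracted by $Y\to Y'$. For these we obtain $\sum m_E\leq8\ell^7$.

Call $j$ light if $\sum_Em_{E,j}\leq\ell$. All but at most $8\ell^6$ indices are light. Let $\Gamma_j\subset Y'$ be the image of $C_j$, so that
 $$
 \Gamma_i\cdot\Gamma_j=C_i\cdot C_j+\sum_Em_{E,i}m_{E,j}.
 $$
If $j$ is light, then $\Gamma_j$ meets at most $\ell^2$ of the other curves, and its arithmetic genus is at most $G+\ell^2/2\leq\ell^2$.

Consider the light indices with $\Gamma_j^2<0$. They have $C_j^2<0$, so by the Cauchy-Schwarz inequality
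 $$
 \Big(\sum x_j\Gamma_j\Big)^2\leq\sum_E\Big(\sum_jm_{E,j}x_j\Big)^2\leq\sum_Em_E\sum_jm_{E,j}x_j^2\leq\ell^2\sum x_j^2 .
 $$
By Lemma \ref{lem:negative}, their number is at most
 $$
 2\rho'+\sqrt{\rho'}\,(\ell^2+2)^{3/2}\leq\tfrac{11}5\rho'+\tfrac54(\ell^2+2)^3\leq22\chi+19\ell^6 .
 $$
So more than $\ell^6$ light indices have $\Gamma_j^2\geq0$, and among them we can find three disjoint curves. Lemma \ref{lem:fibration} gives a fibration of genus $\gamma\leq\ell^2$, whose fibers contain all but at most $\ell^2$ of the $\Gamma_j$. Hence at most $22\chi+21\ell^2$ of the curves have genus different from $\gamma$.
\end{proof}

\section{Non-Sasakian manifolds with large second Betti number}\label{sec:nonlinear}

\subsection{A bound for the volume}
Let $M\to X$ be a Sasakian Smale-Barden manifold as in Section \ref{sec:seifert}, with $b_2(X)\geq2$. The minimal resolution $Y$ of $X$ is simply connected, and $2p_g(Y)<b_2(X)$.

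\begin{lemma}\label{lem:volume}
Let $C_1,\ldots,C_n$ be isotropy curves whose multiplicities are divisible by a fixed prime, with $1\leq g(C_j)\leq G$. Let $D\subset Y$ be the sum of their strict transforms. Then $\vol(K_Y+D)\leq6G\,b_2(X)$.
\end{lemma}

\begin{proof}
The curves are disjoint, and $n\leq b_2(X)$. The pair $(X,\sum C_j)$ is purely log terminal, and its log canonical divisor is effective. So the log minimal model program ends with a purely log terminal pair $(X',D')$ such that $K_{X'}+D'$ is nef. Each step contracts a smooth rational curve, hence $e(X')\leq e(X)$. The curve $D'$ is normal \cite[Proposition 5.51]{KM}, so it is isomorphic to $\bigsqcup C_j$.

The logarithmic Bogomolov-Miyaoka-Yau inequality \cite[Theorem 0.1]{L} says that $(K_{X'}+D')^2\leq3e_{\orb}(X',D')$. Here $e_{\orb}(X',D')$ is $e(X'-D')$ minus a positive contribution from each singular point outside $D'$. Therefore
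 $$
 \vol(K_Y+D)\leq(K_{X'}+D')^2\leq3\big(b_2(X)+2+(2G-2)n\big)\leq6G\,b_2(X). \qedhere
 $$
\end{proof}

\subsection{The examples}
Fix an integer $b\geq3$. Put $r=42b+2$ and $g_l=(2b+1)^l$ for $0\leq l\leq r$, and take distinct primes $p_0,\ldots,p_r$. Let $M_t$ be a Smale-Barden manifold with $i(M_t)\in\{0,\infty\}$ and
 $$
 H_2(M_t,\ZZ)=\ZZ^{bt-1}\oplus\mathop{\oplus}_{i=1}^t\Big(\ZZ_{p_0^i}^2\oplus\ZZ_{p_0^{t+i}}^{2g_1}\oplus\mathop{\oplus}_{l=1}^r\ZZ_{p_l^i}^{2g_l}\Big).
 $$
It satisfies the G-K condition, with $\bt(M_t)=2t$ and $b_2(M_t)=bt-1$. As $b$ is arbitrary, the next result proves Theorem \ref{thm:nonlinear}.

\begin{theorem}
For $t$ large enough, $M_t$ admits no Sasakian structure.
\end{theorem}

\begin{proof}
Suppose that $M_t$ is Sasakian for arbitrarily large $t$, and let $X,Y$ be as above, so that $b_2(X)=bt$. In what follows $b$ is fixed and $t\to\infty$. Put $V=6g_rbt$.

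By Theorem \ref{thm:homology}, each summand $\ZZ_{p^i}^{2g}$ is carried by some isotropy curves of positive genus, whose genera add up to $g$. For a given prime there are at most $bt$ curves in total. So, among $t$ summands of rank $2g_l$ belonging to one prime, more than half are carried by at most $2b$ curves. Each of these contains a curve of genus at least $g_l/2b>g_{l-1}$. Thus, for $1\leq l\leq r$, the prime $p_l$ provides a family $\mathcal C_l$ of $\lceil t/2\rceil$ disjoint curves with genera in $(g_{l-1},g_l]$.

In the same way, $p_0$ provides a disjoint family consisting of $t$ curves of genus $1$ and $\lceil t/2\rceil$ curves with genera in $(1,g_1]$. By Lemma \ref{lem:volume} and Proposition \ref{prop:genus}, we have $t/2\leq22\chi+O(t^{6/7})$. Hence
 $$
 t/50\leq p_g(Y)\leq bt/2 .
 $$

Let $Y_0$ be the minimal model of $Y$. Its canonical class $K_0$ is nef, and every smooth model of $Y$ dominates it. The curves of the families $\mathcal C_l$ have distinct images $\Gamma$ in $Y_0$. Apply (\ref{eqn:KD}) to the minimal pair obtained from $\mathcal C_l$. As blow-ups do not lower the canonical degree of a curve, we get $\sum_{\Gamma\in\mathcal C_l}K_0\cdot\Gamma\leq4V$. Discard the curves with $K_0\cdot\Gamma>t^{1/10}$. There remain $rt/2-o(t)$ curves, all of genus at least $2$.

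If $Y_0$ were elliptic, these curves would not lie in fibers, and the canonical bundle formula would give $K_0\cdot\Gamma\geq p_g-1>t^{1/10}$. So $Y_0$ is of general type. Then $K_0^2\geq2p_g-4\geq t/30$ by Noether's inequality, and $\rho(Y_0)\leq10\chi\leq5bt+10$.

By the Hodge index theorem, $Z^2\leq(K_0\cdot Z)^2/K_0^2$ for every real class $Z$. Hence the remaining curves satisfy the inequality of Lemma \ref{lem:negative} with
 $$
 \lambda=\frac{\sum(K_0\cdot\Gamma)^2}{K_0^2}\leq\frac{4rVt^{1/10}}{K_0^2}=O(t^{1/10}).
 $$
So at most $10bt+o(t)$ of them have negative self-intersection.

For two of the others we have $(\Gamma+\Gamma')^2\leq4t^{1/5}/K_0^2<1$, so they are disjoint and have square zero. If there are at least three, then by Lemma \ref{lem:fibration} they all lie in fibers of a fibration of genus $\gamma=O(t^{1/10})$. At most $22\chi+20\gamma\leq11bt+o(t)$ of them have genus different from $\gamma$. Those of genus $\gamma$ belong to a single family $\mathcal C_l$. Adding up,
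 $$
 rt/2\leq10bt+11bt+t/2+o(t).
 $$
This gives $r\leq42b+1$, a contradiction.
\end{proof}

\end{document}
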